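# Wavelet Entropy as a Complete Description of Transient Spike Trains of Hodgkin–Huxley Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract**

The scale-dependent entropy $S_1(a)$ of the continuous wavelet transformation is shown to determine every real signal of finite duration and finite energy, up to a time shift and a constant factor. This holds for all Klauder wavelets with a chirp and for generic smooth real wavelets of compact support. For Cauchy wavelets it holds up to time reversal. The energy distribution has no such property. For a train of $M$ identical spikes, with $M$ arbitrary, the entropy at $M-1$ large scales determines the $M-1$ interspike intervals (ISIs) with a Lipschitz bound, and fewer scales cannot do so. For the full Hodgkin–Huxley (HH) model, finitely many entropy values determine the input firing times, with an error $O(\sqrt D)$ under Ornstein–Uhlenbeck noise of intensity $D$. All results are derived analytically.

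**Keywords:** wavelet transformation, wavelet entropy, Hodgkin–Huxley neurons, phase retrieval

## 1. Introduction

If neurons use a temporal code, a descriptor of their activity should register the lengths and the order of the ISIs. It should also be independent of the time origin, which is often unknown. The Fourier power spectrum meets the second requirement but not the first, since different signals of finite duration may share one spectrum [1].

The wavelet transformation (WT) supplies other descriptors, among them the wavelet entropy of Rosso *et al.* [2]. Hasegawa [3] applied the WT to trains of $M=1$–$5$ spikes produced by the HH model [4]. He computed the energy distribution $E(a)$ and an entropy $S_1(a)$ as functions of the scale $a$. His simulations for $M=3$ showed that both curves change with the ISIs even at a fixed firing rate, and that both are affected by noise. Whether either curve *determines* the train was left open. Wavelet coefficients have since been used to decode spike patterns empirically [5].

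Uniqueness theorems are known for other data. Mallat and Waldspurger [6] showed that the modulus of the Cauchy WT, given at all times on two scales, determines an analytic signal up to a phase. Further wavelets and signal classes are treated in [7, 8]. These results require the time-resolved modulus. Among shift-invariant data, $E(a)$ is equivalent to the power spectrum under a condition on the wavelet [9]. Perlmutter *et al.* [10] identified trains of delta functions, up to shift, sign and reversal, from $L^p$ norms of Gabor-filtered signals. They assume that all $M(M-1)/2$ spike distances are distinct, exclude a family of six-spike trains, and use enough scales to separate these distances.

A related question in information theory asks whether the entropy along the heat flow determines a probability law [11]. Ledoux [12] and Mansanarez *et al.* [13] obtained partial answers by expanding the entropy in cumulants, and the general answer is negative [14]. The idea of comparing such expansions order by order is taken from that work.

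The aim of this paper is to prove that the single curve $S_1(a)$ is a complete invariant of transient signals. No assumption is made on the number of spikes, their shapes or their distances. To our knowledge, no uniqueness theorem for a wavelet entropy has been given before.

Section 2 describes the model and derives a large-scale expansion. Section 3 proves uniqueness and then treats the ISIs (§3.1) and noise (§3.2). Section 4 contains the conclusion and the limits of the results.

## 2. Calculation Method

### 2.1 HH Neuron Model

On a recording window $0\le t\le T_w$, the membrane potential obeys

$$\bar C\,\frac{dV}{dt}=-g_{\rm Na}m^3h\,(V-V_{\rm Na})-g_{\rm K}n^4(V-V_{\rm K})-g_{\rm L}(V-V_{\rm L})+I(t). \tag{1}$$

Each gate $y=m,h,n$ satisfies $dy/dt=k_y^+(V)(1-y)-k_y^-(V)\,y$, with the usual smooth positive rates [4]. The initial state is fixed, with $V(0)>V_{\rm K}$ and gates in $[0,1]$, and $V_{\rm K}<V_{\rm L}<V_{\rm Na}$. As in [3], the current is $I=I_{\rm ps}+I_{\rm n}$, where

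$$I_{\rm ps}(t)=I_0\sum_{m=1}^M\alpha(t-t_m),\qquad \alpha(t)=\frac{t}{\tau_{\rm s}}e^{-t/\tau_{\rm s}}\,\Theta(t). \tag{2}$$

Here $I_0>0$, $\Theta$ is the step function, and $0<t_1<\dots<t_M<T_w$. The Ornstein–Uhlenbeck (OU) current $I_{\rm n}$ has intensity $D$ and correlation time $\tau_{\rm n}$. It is stationary or starts from zero, so that $\langle I_{\rm n}(t)^2\rangle\le D/\tau_{\rm n}$.

The gates stay in $[0,1]$. The ionic current therefore drives $V$ towards a value in $[V_{\rm K},V_{\rm Na}]$. Hence $V$ is bounded in terms of $\|I\|_1$, and $V>V_{\rm K}$ whenever $I\ge0$. By the standard theorem on dependence on parameters, $I\mapsto V$ is a $C^1$ map from $L^1[0,T_w]$ to $C[0,T_w]$, Lipschitz on bounded sets.

### 2.2 Wavelet Analysis

A *transient* is a nonzero real function $f\in L^2(\mathbb R)$ of compact support. Two transients are *equivalent* if $g(t)=\lambda f(t-\tau)$ for real numbers $\lambda\ne0$ and $\tau$.

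The mother wavelet $\psi$ is real or complex, smooth and of zero mean. We assume that $\psi$ and all its derivatives are integrable, and hence bounded. It is normalized by $\frac12\int|\hat\psi(\omega)|^2|\omega|^{-1}d\omega=1$. For $a>0$,

$$c(a,b)=a^{-1/2}\int\psi^*\!\Big(\frac{t-b}{a}\Big)f(t)\,dt .$$

*Energy Distribution*

The energy at scale $a$ is

$$E(a)=\int|c(a,b)|^2db=\frac a{2\pi}\int|\hat f(\omega)|^2|\hat\psi(a\omega)|^2d\omega , \tag{3}$$

and $E_{\rm tot}=\int f^2dt=\int_0^\infty E(a)a^{-2}da$. Thus $E(a)$ depends only on $|\hat f|$. So does every entropy built from the relative energies, including that of [2] and the quantity $S_2(a)$ of [3].

*Wavelet Entropy*

Following [3], but with natural logarithms, we set

$$S_1(a)=-\int p\ln p\;db,\qquad p(a,b)=|c(a,b)|^2/E_{\rm tot}.$$

Equivalent transients have the same $S_1$. From now on every signal is scaled to $E_{\rm tot}=1$. Put $s=1/a$, $L=\ln a$ and

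$$u_f(x)=\int f(t)\,\psi(x+st)\,dt,\qquad J_\Lambda[u]=\int|u|^2\big(\Lambda-\ln|u|^2\big)\,dx .$$

The substitution $b=-ax$ gives $S_1(a)=J_L[u_f]$.

**Lemma 1.** *Let $u_0,u_1,u_2$ be integrable and bounded by $K$, and let $\eta=\max_{i=1,2}\|u_i-u_0\|_\infty$. Define*

$$dJ_\Lambda[u_0](w)=2\,{\rm Re}\int u_0^*\big(\Lambda-1-\ln|u_0|^2\big)\,w\,dx .$$

*Then*

$$\big|J_\Lambda[u_1]-J_\Lambda[u_2]-dJ_\Lambda[u_0](u_1-u_2)\big|\le C_K\big(|\Lambda|\eta+\eta^{1/2}\big)\|u_1-u_2\|_1 .$$

*Proof.* The function $|z|^2(\Lambda-\ln|z|^2)$ is $C^1$ on $\mathbb C$, with differential $w\mapsto2\,{\rm Re}[z^*(\Lambda-1-\ln|z|^2)w]$. The function $z^*(1+\ln|z|^2)$ is Hölder continuous of exponent $1/2$ on bounded sets. Integrate the differential along the segment from $u_2(x)$ to $u_1(x)$, compare with its value at $u_0(x)$, and integrate over $x$. ∎

*Large-Scale Expansion*

Let $\mu_j=\frac1{j!}\int t^jf\,dt$ and $\|\cdot\|=\|\cdot\|_1+\|\cdot\|_\infty$. If $f$ is supported in $[-R,R]$, Taylor's formula gives

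$$\Big\|u_f-\sum_{j<N}\mu_js^j\psi^{(j)}\Big\|\le\frac{(Rs)^N}{N!}\,\|f\|_1\,\|\psi^{(N)}\|. \tag{4}$$

By the Weierstrass theorem, a transient is determined by its moments. Let $\mu=\mu_r$ be the first nonzero one. A shift by $\tau$ adds $\tau\mu_r$ to $\mu_{r+1}$. Every transient is therefore equivalent to a *canonical* one, for which $\mu>0$ and $\mu_{r+1}=0$.

Put $\chi=\psi^{(r)}$, $w_f=s^{-r}u_f$ and $\Lambda=(2r+1)L$. Then $w_f=\mu\chi+O(s)$ in the norm $\|\cdot\|$, and

$$S_1(a)=s^{2r}J_\Lambda[w_f]=s^{2r}\big[(2r+1)\,\mu^2\|\chi\|_2^2\,L+O(1)\big]. \tag{5}$$

For $n\ge0$ define

$$P_{r,n}={\rm Re}\int\chi^*\chi^{(n)}dx,\qquad A_{r,n}={\rm Re}\int\chi^*\chi^{(n)}\ln|\chi|^2\,dx .$$

Then $dJ_\Lambda[\mu\chi](\chi^{(n)})=\mu K_{r,n}(a)$, where

$$K_{r,n}(a)=2\big[(\Lambda-1-\ln\mu^2)P_{r,n}-A_{r,n}\big]. \tag{6}$$

Integration by parts gives $P_{r,n}=(-1)^{n/2}\|\chi^{(n/2)}\|_2^2\ne0$ for even $n$, and $P_{r,n}=0$ for odd $n$.

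We call $\psi$ **nondegenerate** if $A_{r,n}\neq0$ for all $r\ge0$ and all odd $n\ge3$. Multiplying $\psi$ by a nonzero constant does not affect this property. For a nondegenerate wavelet and each $n\ne1$, $|K_{r,n}(a)|$ is bounded away from zero at large $a$.

## 3. Calculated Results

Our explicit examples are, up to normalization,

$$\psi_\nu(t)=(1-it)^{-\nu},\qquad{\rm Re}\,\nu>1 .$$

These are the Cauchy wavelets when $\nu$ is real, and the Klauder wavelets with a chirp otherwise [15].

**Theorem 1.** *Let $f$ and $g$ be inequivalent transients.*

*(a) If $\psi$ is nondegenerate, then $S_1^f(a)\neq S_1^g(a)$ for every sufficiently large $a$.*

*(b) If $\psi$ is a Cauchy wavelet, the same holds unless $g$ is equivalent to $f(-t)$.*

In particular, the values at the dyadic scales $a=2^j$ determine the signal, with the stated ambiguities. The exception in (b) is unavoidable, because $\psi_\nu(-t)=\psi_\nu^*(t)$ for real $\nu$.

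**Theorem 2.** *(a) The wavelet $\psi_\nu$ is nondegenerate whenever ${\rm Im}\,\nu\neq0$.*

*(b) In the space of real smooth functions of zero mean supported in a given compact interval, the nondegenerate wavelets form a dense $G_\delta$ set.*

*Proof of Theorem 1(a).* Take $f$ and $g$ canonical. If their values of $r$ or $\mu$ differ, Eq. (5) gives the claim. Otherwise their moments first differ at some order $r+n$ with $n\ge2$. Call the difference $\delta\ne0$. By Eq. (4),

$$w_f-w_g=\delta s^n\chi^{(n)}+O(s^{n+1}).$$

Apply Lemma 1 with $u_0=\mu\chi$ and $\eta=O(s)$. Since $\Lambda s=O(s^{1/2})$, we get

$$S_1^f(a)-S_1^g(a)=\mu\,\delta\,a^{-2r-n}\big[K_{r,n}(a)+O(a^{-1/2})\big]. \tag{7}$$

This is nonzero for large $a$. ∎

The remaining proofs use the notation $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$, the identity $\psi_\nu^{(j)}=i^j(\nu)_j\,\psi_{\nu+j}$, and Cauchy's beta integral

$$\int\frac{dx}{(1-ix)^{p}(1+ix)^{q}}=\frac{2\pi\,2^{1-p-q}\,\Gamma(p+q-1)}{\Gamma(p)\Gamma(q)},\qquad{\rm Re}(p+q)>1. \tag{8}$$

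For ${\rm Re}\,\rho>1$ and real $\theta$ near 1, we abbreviate

$$G_l(\theta)=\frac{2\pi\,2^{1-2\theta{\rm Re}\rho-l}\;\Gamma(2\theta\,{\rm Re}\,\rho+l-1)}{|\Gamma(\theta\rho)|^2}>0 .$$

*Proof of Theorem 2(a).* Up to a constant factor, $\chi=\psi_\rho$ with $\rho=\nu+r$. By Eq. (8),

$$\int|\psi_\rho|^{2\theta}\,\frac{\psi_\rho^{(n)}}{\psi_\rho}\,dx=i^n\,G_n(\theta)\,\frac{(\rho)_n}{(\theta\rho)_n}.$$

The real part of the $\theta$-derivative at $\theta=1$ is a positive multiple of $A_{r,n}$. For odd $n$ the derivative of $G_n$ contributes nothing to this real part, and we obtain

$$G_n(1)\,{\rm Re}\Big[-i^n\sum_{j=0}^{n-1}\frac{\rho}{\rho+j}\Big]=(-1)^{(n-1)/2}\,G_n(1)\;{\rm Im}\,\nu\sum_{j=1}^{n-1}\frac{j}{|\rho+j|^2}.$$

This is nonzero for $n\geq3$. ∎

*Proof of Theorem 2(b).* Fix $r$ and an odd $n\ge3$. The functional $A_{r,n}$ is continuous in the $C^\infty$ topology. By Baire's theorem, it suffices to show that it is nonzero on a dense set.

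For real smooth $\chi$ of compact support, let $\mathcal A[\chi]=\int\chi\chi^{(n)}\ln\chi^2dt$. This functional is shift invariant and additive over disjoint supports. Since $\int\chi\chi^{(n)}=0$, it also satisfies $\mathcal A[c\,\chi(\lambda\,\cdot)]=c^2\lambda^{n-1}\mathcal A[\chi]$ for $\lambda>0$.

It does not vanish identically. Indeed, on an interval where $\chi=e^t$, its variational derivative is

$$(\ln\chi^2+2)\chi^{(n)}-(\chi\ln\chi^2)^{(n)}=(2-2n)e^t\ne0 .$$

Choose $\chi_0$ with $\mathcal A[\chi_0]\ne0$. For large $d$, put

$$\chi_1(t)=\sum_{j=0}^{r+1}(-1)^j\binom{r+1}{j}\chi_0(t-jd).$$

Then $\mathcal A[\chi_1]\ne0$, and the moments of $\chi_1$ of orders $0,\dots,r$ vanish. Hence $\chi_1=\varphi^{(r)}$ for some $\varphi$ with compact support and zero mean. After a shift and a compression, $\varphi$ fits into any prescribed interval.

Functions $\psi$ supported strictly inside the given interval are dense in our space. If such a $\psi$ has $A_{r,n}[\psi]=0$, place $\varphi$ in the unused part of the interval. Then $A_{r,n}[\psi+\varepsilon\varphi]=\varepsilon^2A_{r,n}[\varphi]\ne0$ for all $\varepsilon\neq0$. ∎

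For Cauchy wavelets $A_{r,n}=0$ for every odd $n$, so a second-order argument is needed.

*Proof of Theorem 1(b).* Let $f$ and $g$ be canonical, and suppose that their entropies agree on a sequence of scales tending to infinity. By Eq. (5), they have the same $r$ and $\mu$. Put $\rho=\nu+r$.

*Step 1: the exact expansion.* Define

$$F(X)=\sum_{j\ge0}\frac{\mu_{r+j}}{\mu}X^j,\qquad U(X)=\sum_{j\ge0}\frac{\mu_{r+j}}{\mu}(\rho)_jX^j .$$

Then $\int fe^{Xt}dt=\mu X^rF(X)$, and $U$ converges for $|X|<1/R$. With $z=i/(1-ix)$ we have $|z|\le1$ and $\chi^{(j)}=(\rho)_jz^j\chi$. Thus $w_f=\mu\chi\,U(sz)$ for small $s$. Write

$$U(X)^\theta=\sum_jU_j(\theta)X^j,\qquad F_\theta(X)=\sum_j\frac{U_j(\theta)}{(\theta\rho)_j}X^j ,$$

so that $F_1=F$.

The function $Z(\theta,s)=\int|w_f|^{2\theta}dx$ is analytic near $(1,0)$, because $U(sz)$ is uniformly close to 1. Termwise integration with Eq. (8) gives

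$$Z(\theta,s)=\gamma^{\theta}\sum_{l\ge0}G_l(\theta)\,s^l\,[X^l]\,F_\theta(iX)F_\theta(-iX). \tag{9}$$

Here $[X^l]$ extracts a coefficient, and $\gamma>0$ is the same for $f$ and $g$. By Eq. (5),

$$S_1=s^{2r}\big[\Lambda Z(1,s)-\partial_\theta Z(1,s)\big].$$

A nonzero convergent power series multiplied by $\ln s$ cannot equal a convergent power series along a sequence $s\to0$. Hence $f$ and $g$ share both $Z(1,s)$ and $\partial_\theta Z(1,s)$. By Eq. (9), they share the even parts of the two formal series

$$\ln F(X)=\sum_{j\ge2}\kappa_jX^j,\qquad\partial_\theta\ln F_\theta(X)\big|_{\theta=1}=\sum_lY_l(\kappa)X^l .$$

*Step 2: the odd coefficients.* Write the odd-indexed $\kappa_j$ of $f$ and $g$ as $\sigma_j+\delta_j$ and $\sigma_j-\delta_j$. If all $\delta_j$ vanish, then $g=f$. If all $\sigma_j$ vanish, then $g(t)=(-1)^rf(-t)$. Otherwise let $k$ and $n$ be the least indices with $\sigma_k\ne0$ and $\delta_n\ne0$. Both are odd and at least 3.

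Give $\kappa_j$ the weight $j$. Rescaling $X$ shows that $Y_l$ is a polynomial, homogeneous of weight $l$. For the even number $l=k+n$, it is therefore unchanged when all odd-indexed $\kappa_j$ change sign.

It follows that $Y_l(f)-Y_l(g)$ is odd in $\delta$ and odd in $\sigma$. Each of its monomials contains a factor $\sigma_i$ and a factor $\delta_j$. By the weight condition, only $\sigma_k\delta_n$ survives:

$$0=Y_l(f)-Y_l(g)=2B\,\sigma_k\delta_n,\qquad B=\frac{\partial^2Y_l}{\partial\kappa_k\,\partial\kappa_n}(0). \tag{10}$$

*Step 3: positivity of $B$.* Take $\ln F=\xi X^k+\zeta X^n$. The coefficient of $\xi\zeta X^{k+n}$ in $\ln F_\theta$ is

$$\frac{\theta(\rho)_{k+n}+\theta(\theta-1)(\rho)_k(\rho)_n}{(\theta\rho)_{k+n}}-\frac{\theta^2(\rho)_k(\rho)_n}{(\theta\rho)_k(\theta\rho)_n}.$$

Differentiating at $\theta=1$, with $H_j=\sum_{i=0}^{j-1}\rho/(\rho+i)$, gives

$$B=H_k+H_n-H_{k+n}-\Big[1-\frac{(\rho)_k}{(\rho+n)_k}\Big].$$

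The two parts can be written as

$$H_k+H_n-H_{k+n}=\sum_{i=0}^{k-1}\frac{n}{\rho+n+i}\,\frac{(\rho)_i}{(\rho+1)_i},\qquad 1-\frac{(\rho)_k}{(\rho+n)_k}=\sum_{i=0}^{k-1}\frac{n}{\rho+n+i}\,\frac{(\rho)_i}{(\rho+n)_i},$$

where the second sum telescopes. Since $(\rho+1)_i<(\rho+n)_i$ for $i\ge1$, we have $B>0$. This contradicts Eq. (10). ∎

For nonnegative signals, scales comparable with the duration already suffice.

**Corollary.** *Let $\psi=\psi_\nu$, and let $f,g\ge0$ be transients, each supported in an interval of length $\ell$. Suppose that their entropies agree on some open interval of scales above $|\nu|\ell/\pi$. Then they are equivalent, up to time reversal if $\nu$ is real.*

*Proof.* We have $|\psi_\nu'/\psi_\nu|\le|\nu|$. For $a>|\nu|\ell/\pi$, the phase of $\psi_\nu(x+st)$ therefore varies by less than $\pi$ over the support of $f$, and $u_f$ has no zero.

Write $u_f=\psi(x)W(s,z)$, where $W=\int f(t)(1-stz)^{-\nu}dt$ and $z=i/(1-ix)$. Together with $z=0$, these values of $z$ form a compact circle. For real $s$, the number $1-stz$ avoids $(-\infty,0]$ on this circle, and $W\ne0$ there. Hence $|W|^2$ and $\ln|W|^2$ are locally analytic in $s$, uniformly in $z$.

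Thus $S_1(a)$ is real analytic for $a>|\nu|\ell/\pi$. Agreement on an interval extends to all large $a$, and Theorems 1 and 2 apply. ∎

### 3.1 Effects of Variation in ISI

Let $v$ be a spike shape, that is, a transient supported in $[0,\ell]$ with $\int v\neq0$. Consider the trains

$$f_T(t)=\sum_{m=1}^Mv(t-t_m),\qquad T_m=t_{m+1}-t_m\in[T_{\min},T_{\max}],$$

where $M\ge2$ and $\ell\le T_{\min}<T_{\max}$. The spikes do not overlap, so all these trains have the same $E_{\rm tot}$. We scale $v$ to make it 1.

By Eq. (3), $E(a)$ sees only the multiset of spike distances. It cannot distinguish the ISI sequence $(10,40)$ from $(40,10)$. Nor can it distinguish Bloom's sets [16] of firing times

$$\{0,1,4,10,12,17\},\qquad\{0,1,8,11,13,17\},$$

which are not mirror images but both have the distances $1,2,\dots,13,16,17$. The entropy resolves all such ambiguities with the smallest possible number of scales.

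**Theorem 3.** *Suppose that $A_{0,n}\ne0$ for odd $n$ with $3\le n\le M$. Fix distinct positive numbers $\lambda_1,\dots,\lambda_{M-1}$, for example $\lambda_j=2^j$. There are constants $a_0$ and $C$ such that, for all $a\ge a_0$ and all such trains $T,\tilde T$,*

$$\max_m|T_m-\tilde T_m|\le C\,a^M\max_{1\le j\le M-1}\big|S_1^T(\lambda_ja)-S_1^{\tilde T}(\lambda_ja)\big|. \tag{11}$$

*No set of $M-2$ scales determines the ISIs. The power $a^M$ is optimal up to a factor $\ln a$.*

*Proof.* Center the trains so that $\sum t_m=0$. All trains then share $\mu=\mu_0\ne0$ and $\mu_1$, and lie in a common bounded interval. Put $\delta_n=\mu_n-\tilde\mu_n$ and $|\delta|=\max_{2\le n\le M}|\delta_n|$. The constants below are uniform over the trains.

*Step 1: moments control firing times.* Let $p_j=\sum_mt_m^j$. Then

$$\mu_n=\sum_{j=0}^n\mu_{n-j}(v)\,\frac{p_j}{j!}.$$

This system is triangular, with $\mu_0(v)\neq0$. Hence $|p_n-\tilde p_n|\le C|\delta|$ for $n\le M$. By Newton's identities, the coefficients of $q(t)=\prod(t-t_m)$ and $\tilde q(t)=\prod(t-\tilde t_m)$ differ by at most $C|\delta|$. In particular $|\tilde q(t_m)|\le C|\delta|$.

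The roots of $\tilde q$ are at least $T_{\min}$ apart, so each $t_m$ lies within $C|\delta|$ of one of them. For small $|\delta|$ this matching is one-to-one and preserves order. Therefore

$$\max_m|t_m-\tilde t_m|\le C|\delta|. \tag{12}$$

When $|\delta|$ is not small, Eq. (12) follows from boundedness.

*Step 2: a uniform expansion.* Let $\mathcal R_y=\psi(\cdot+y)-\sum_{j\le M}y^j\psi^{(j)}/j!$. Then $\|\partial_y\mathcal R_y\|\le C|y|^M$. Together with Eq. (12), this gives

$$\Big\|u_{f_T}-u_{f_{\tilde T}}-\sum_{n=2}^M\delta_ns^n\psi^{(n)}\Big\|\le Cs^{M+1}|\delta|\le Cs\sum_{n=2}^M|\delta_n|s^n$$

for $s\le1$. Lemma 1 now yields

$$S_1^T(a)-S_1^{\tilde T}(a)=\sum_{n=2}^M\mu\,\delta_na^{-n}K_{0,n}(a)+O\Big(a^{-1/2}\sum_{n=2}^M|\delta_n|a^{-n}\Big). \tag{13}$$

*Step 3: inversion.* Put $y_n=\mu\,\delta_na^{-n}K_{0,n}(a)$. By Eq. (6), $|K_{0,n}(a)|$ is bounded away from zero for large $a$, and $K_{0,n}(\lambda_ja)/K_{0,n}(a)\to1$. Hence, uniformly as $a\to\infty$,

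$$S_1^T(\lambda_ja)-S_1^{\tilde T}(\lambda_ja)=\sum_{n=2}^M\lambda_j^{-n}y_n+o(1)\max_n|y_n| .$$

The matrix $(\lambda_j^{-n})$ is an invertible Vandermonde matrix with rescaled rows. For large $a$, the entropy differences therefore bound $\max|y_n|$ up to a constant. Since $|\delta|\le Ca^M\max|y_n|$, Eq. (12) proves Eq. (11).

*Step 4: optimality.* The entropies depend continuously on $T$, which ranges over a cube of dimension $M-1$. By invariance of domain, no continuous map of this cube into $\mathbb R^{M-2}$ is injective.

The Jacobian of $(t_1,\dots,t_M)\mapsto(p_1,\dots,p_M)$ is nonzero at distinct firing times. Thus there are two distinct trains with equal $p_1,\dots,p_{M-1}$. By Eq. (13), their entropies differ by $O(a^{-M}\ln a)$. ∎

For $M=3$, the case studied in detail in [3], two scales are enough. Here $p_3=(T_2-T_1)(2T_1+T_2)(T_1+2T_2)/9$. Equation (13) gives the effect of exchanging the two ISIs:

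$$S_1^{(T_1,T_2)}(a)-S_1^{(T_2,T_1)}(a)=-2A_{0,3}\Big(\int v\,dt\Big)^2\,\frac{p_3}{a^3}+O(a^{-7/2}).$$

### 3.2 Effects of Noises

We now drop the assumption of identical spikes and use the solution of Eq. (1) itself. The *record* $f$ is $V-V_{\rm K}$ on $[0,T_w]$ and zero elsewhere, scaled to unit energy. Theorem 1 also covers the mean-subtracted signal used in [3]. The fixed baseline has the advantage of calibrating the gain.

Let $\mathcal T$ be a compact subset of $\{0<t_1<\dots<t_M<T_w\}$. Write $S_1^{\mathbf t}$ for the entropy of the noiseless record with input times $\mathbf t$.

**Theorem 4.** *Let $\psi$ be nondegenerate.*

*(a) For any continuous input current, including $I_{\rm ps}+I_{\rm n}$, the values $S_1(2^j)$, $j\ge0$, determine $V(t)$ and $I(t)$ on the window. Without noise, they determine $M$ and all input times.*

*(b) There are constants $N$ and $C$, depending on $\mathcal T$, $\psi$ and the model but not on $D$, with the following property. Let $S_1^{\rm obs}$ be the entropy of a noisy record with input times $\mathbf t\in\mathcal T$, and let $\hat{\mathbf t}\in\mathcal T$ minimize $\max_{0\le j\le N}|S_1^{\hat{\mathbf t}}(2^j)-S_1^{\rm obs}(2^j)|$. Then*

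$$|\hat{\mathbf t}-\mathbf t|\le C\|I_{\rm n}\|_1,\qquad\big\langle|\hat{\mathbf t}-\mathbf t|^2\big\rangle^{1/2}\le C\,T_w\sqrt{D/\tau_{\rm n}} .$$

*Proof of (a).* By Theorem 1, two records with the same dyadic entropies are equivalent. Both supports begin at $t=0$, so the shift is zero. Both potentials start from the same $V(0)\ne V_{\rm K}$, so they coincide.

Given $V$, the gates solve linear equations with known initial values, and Eq. (1) then gives $I$. Without noise, the input times are exactly the points where $dI/dt$ jumps. ∎

*Proof of (b).* The function $\alpha$ has an integrable derivative, so $\mathbf t\mapsto I_{\rm ps}$ is $C^1$ into $L^1$. By §2.1 and Lemma 1, each map $\mathbf t\mapsto S_1^{\mathbf t}(a)$ is $C^1$. Noiseless records are positive on the window, so $r=0$.

*Step 1: every direction is detected.* Let a dot denote the derivative in a direction $\mathbf e$ of $\mathbf t$. Suppose that $\dot S_1(2^j)=dJ_L[u_f](u_{\dot f})=0$ for all $j$. We show that $\mathbf e=0$.

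The distribution $\partial_tf$ satisfies $u_{\partial_tf}=-s\,\partial_xu_f$. By shift invariance, $dJ_L[u_f](u_{\partial_tf})=0$. Its moment of order one is $-\mu\neq0$. We can therefore choose $c$ so that $\phi=\dot f-c\,\partial_tf$ has zero moment of order one.

Suppose that $\phi\neq0$. As a compactly supported distribution, it has a first nonzero moment $\delta$, of some order $n\ne1$. Equation (4), applied to $\psi$ and $\psi'$, and the Hölder estimate in Lemma 1 give

$$\dot S_1(a)=dJ_L[u_f](u_\phi)=\mu\,\delta\,s^n\big[K_{0,n}(a)+O(s^{1/2})\big].$$

This is nonzero for large $a$, a contradiction. Hence $\dot f=c\,\partial_tf$. The right side contains a delta function at $t=0$ unless $c=0$, so $\dot f=0$.

This means that $\dot V$ is a constant multiple of $V-V_{\rm K}$. Since $\dot V(0)=0$, we get $\dot V=0$. The linearized gate equations show that the gates do not vary either. Equation (1) then gives

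$$0=\dot I=-I_0\sum_me_m\,\alpha'(t-t_m).$$

The jump of this function at $t_m$ forces $e_m=0$.

*Step 2: finitely many scales suffice.* We claim that, for some $N$ and $C$,

$$|\mathbf t-\tilde{\mathbf t}|\le C\max_{0\le j\le N}\big|S_1^{\mathbf t}(2^j)-S_1^{\tilde{\mathbf t}}(2^j)\big|\qquad(\mathbf t,\tilde{\mathbf t}\in\mathcal T). \tag{14}$$

Otherwise there is a sequence of pairs $\mathbf t\ne\tilde{\mathbf t}$ along which, for each fixed $j$, the entropy difference divided by $|\mathbf t-\tilde{\mathbf t}|$ tends to zero. Pass to a subsequence on which both points and the unit vector joining them converge. Distinct limit points contradict (a). Equal limit points contradict Step 1.

*Step 3: noise.* For $\|I_{\rm n}\|_1$ below a fixed threshold, §2.1 and Lemma 1 give

$$\max_{0\le j\le N}|S_1^{\rm obs}(2^j)-S_1^{\mathbf t}(2^j)|\le C\|I_{\rm n}\|_1 .$$

The minimizing property of $\hat{\mathbf t}$ and Eq. (14) then prove the first bound. Above the threshold it follows from the boundedness of $\mathcal T$. The second bound follows from $\langle\|I_{\rm n}\|_1^2\rangle\le T_w^2D/\tau_{\rm n}$. ∎

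For Klauder wavelets, the dyadic scales in (b) may be replaced by any sequence that is dense in an interval above $|\nu|T_w/\pi$. Indeed, the proof of the Corollary shows that both $S_1^{\mathbf t}(a)$ and $\dot S_1(a)$ are analytic in $a$ in that range.

## 4. Conclusion and Discussion

Hasegawa [3] observed, for selected trains of three spikes, that $E(a)$ and $S_1(a)$ respond to the ISIs in similar ways. We have shown that the two curves differ fundamentally. The energy distribution contains no Fourier phase, whereas the entropy determines the whole transient up to its symmetries. Equation (6) shows the mechanism. A first discrepancy of even order $n$ is already visible in the energy. One of odd order appears through the logarithm, with coefficient $A_{r,n}$.

It was also noted in [3] that replacing an HH spike by a narrow pulse hardly alters the WT pattern, except at small scales. Theorem 1 refines this observation. The spike shape enters the large scales only through small corrections, but it remains recoverable from them.

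Compared with wavelet phase retrieval [6–8], our signals must have finite duration, but the data shrink from time-resolved moduli to one number per scale. Compared with [10], uniqueness needs neither sparsity nor distinct distances, and time reversal is resolved. For identical spikes, the number of scales falls from order $M^2$ to the optimal $M-1$.

The results have limits. The Coiflet used in [3] has only finite smoothness and is not covered, although by Theorem 2(b) it can be approximated in $L^2$ by real compactly supported wavelets that are. We treat dyadic scales but not the decimated discrete WT. The constants in Theorems 3 and 4 are not explicit, and the factor $a^M$ shows that recovering long trains from large scales requires high precision. How well moderate scales perform on measured data remains to be studied.
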